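\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\title{A Polynomial Time Characterization For\\ Strongly EFX Orientable Multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In graphical fair division, agents are vertices and each good is an edge that matters only to its endpoints. A graph is strongly EFX orientable if, for all monotone valuations, its edges can be given to their endpoints in a way that is envy-free up to any good (EFX). Zeng recently characterized the simple graphs with this property. We allow two agents to share any number of goods, and give an explicit characterization of all strongly EFX orientable multigraphs, with loops permitted, that can be tested in polynomial time. Each such connected multigraph consists of a core of one of three types, with bipartite branches of a restricted form attached. One, two and three parallel edges behave differently, while further parallel edges never change the answer. Zeng's theorem is the case of multiplicity one.
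\end{abstract}

\noindent{\bf AI Disclaimer:} An AI model produced this manuscript and its proofs. They have not been refereed or checked by computer.

\section{Introduction}

When indivisible goods are shared out, some envy may be unavoidable. \emph{Envy-freeness up to any good} (EFX) \cite{Car} tolerates envy only if it disappears when any one good is removed from the envied bundle. Christodoulou, Fiat, Koutsoupias, and Sgouritsa \cite{CFKS} studied this notion when the agents are the vertices of a graph and the goods are its edges. They asked on which graphs one can always find an EFX \emph{orientation}, in which every edge goes to one of its endpoints.

Zeng and Mehta \cite{ZM} named these graphs \emph{strongly EFX orientable}, and Zeng \cite{Zeng} determined the simple ones. A connected simple graph qualifies exactly when it is bipartite, or has a unique nonbipartite block in which some vertex of degree $2$ lies on every odd cycle. With parallel edges even a path can fail \cite{ADKMR}, and to our knowledge no characterization was known even for trees with parallel edges. We settle the question for all multigraphs. Components can be treated separately, and Lemma~\ref{loops} removes loops, so let $G$ be connected and loopless. The statement uses the following terms.

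\begin{itemize}
\item A \emph{link} is the set of all edges between two adjacent vertices. It is \emph{thin}, \emph{double} or \emph{thick} if it has one, two or at least three edges, and \emph{multiple} if it is not thin. Paths, cycles, degrees, bridges, blocks and bipartiteness refer to the simple graph whose edges are the links. A cycle is \emph{unbalanced} if it is odd or uses a multiple link.
\item An end $u$ of a multiple link $d=uv$ is \emph{tied} if it lies on a cycle of $G-d$ or on another multiple link of $G$. We say that this cycle or link \emph{ties} $u$, and call $u\to v$ an \emph{arrow}, with head $v$.
\item A \emph{branch} is a connected rooted multigraph, possibly a single vertex. It is \emph{tame} if it has no unbalanced cycle, has no thick link, and the end of each double link farther from the root is untied. A tame branch, and also its root, is \emph{loose} if all links of the branch at the root are thin bridges.
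\item A \emph{hinge} of a multigraph $K$ is a component of the spanning subgraph of multiple links that has an odd number of vertices, all of degree $2$ in $K$. The simplest hinge is a vertex with two links, both thin.
\item For a set $F$ of double links, $K_F$ is obtained from $K$ by replacing each link of $K$ in $F$ with a path of two thin links.
\end{itemize}

\begin{theorem}\label{main}
A connected loopless multigraph $G$ is strongly EFX orientable if and only if it is obtained by attaching a tame branch, at its root, to each vertex of a \emph{core} $K$ of one of the following types.
\begin{enumerate}
\item $K$ is a connected simple bipartite graph with sides $A,B$, together with any number of pendant double links at vertices of $A$ and pendant thick links at vertices of $B$. The pendant end of each thick link is loose.
\item $K$ is $2$-connected and has exactly one multiple link. This link is thick, has no tied end, and lies on no even cycle. Some hinge meets every odd cycle.
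\item $K$ is $2$-connected, has no thick link, and satisfies the following.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item For every set $F$ of double links of $K$ that each have an untied end, $K_F$ is bipartite or has a hinge that meets every odd cycle.
\item If $u\to v$ is an arrow on a link $d$ of $K$ and $K-d$ has an unbalanced cycle, then $u$ is a \emph{fork}: it is loose, lies on every unbalanced cycle, and has exactly two other links in $K$, both thin.
\item Let $u_1\to v_1$ and $u_2\to v_2$ be distinct arrows on links $d_1,d_2$ of $K$, possibly with $d_1=d_2$, and let $P$ be a $v_1$--$v_2$ path in $K-d_1-d_2$. Suppose each $u_i$ is tied by a cycle, or by a multiple link outside $P\cup\{d_1,d_2\}$. Then $P_F$ has even length for every set $F$ of double links for which $(K-d_1-d_2)_F$ is bipartite.
\end{enumerate}
\end{enumerate}
\end{theorem}

A simple graph has no arrows and its hinges are its vertices of degree $2$, so the theorem then reduces to Zeng's. Although (C1) and (C3) range over exponentially many sets, the characterization can be tested in polynomial time (Corollary~\ref{alg}). As in \cite{Zeng}, the guarantee concerns all monotone valuations. Some of our obstructions are not additive, and we do not determine whether restricting to additive valuations enlarges the class.

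\section{Preliminaries}

\subsection{Fair Division Definitions}

Each vertex $v$ has a monotone valuation $f_v$ on sets of edges, which depends only on the edges at $v$ and has $f_v(\emptyset)=0$. Write $X_v$ for the bundle of $v$ in an orientation. Then $u$ \emph{envies} $v$ if $f_u(X_u)<f_u(X_v)$, and \emph{strongly envies} $v$ if $f_u(X_u)<f_u(X_v-g)$ for some $g\in X_v$. The orientation is EFX if there is no strong envy. For brevity, a multigraph is \emph{good} if it is strongly EFX orientable, and \emph{bad} otherwise.

We use three known facts. First, subgraphs of good multigraphs are good, since unwanted edges can be made worthless \cite{Zeng}. Second, if $u$ envies $v$ in an EFX orientation, then $X_v$ lies in the link $uv$ and contains no edge worthless to $u$, since otherwise the envy would be strong (compare \cite{ADKMR}). Third, any agent can \emph{cut} a set of goods into two parts so that, holding either part, it does not strongly envy the other. This is the existence of EFX allocations for identical monotone valuations \cite{PR}.

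\subsection{Connectivity Definitions}

An \emph{ear} of a cycle $C$ is a path that has distinct ends on $C$ and shares nothing else with $C$. An ear of an even cycle is \emph{odd} if it forms odd cycles with it. A \emph{theta} is a union of three internally disjoint paths with the same two ends. We need these standard properties of a $2$-connected multigraph $K$.
\begin{itemize}
\item For a link $d=uv$, the blocks of $K-d$ form a chain from $u$ to $v$, and neither $u$ nor $v$ is a cut vertex of $K-d$.
\item Any three links at a vertex $u$ begin the three paths of a theta. To see this, join their other ends by a minimal tree in $K-u$.
\item Every link outside a cycle $C$ lies on an ear of $C$. If $C$ is even and $K$ has an odd cycle $C'$, then $C$ has an odd ear. Indeed, if $C'$ meets $C$ at least twice it contains one. Otherwise join the cycles by two disjoint paths and go around $C'$ in the appropriate direction.
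\end{itemize}
In particular, an untied end of a link of a $2$-connected core is loose and has just one other link in the core, which is thin.

If every cycle through a link $d'$ uses another link $d$, then $\{d,d'\}$ is a cut, so the two links lie on the same cycles. Call $K$ a \emph{ring} if every multiple link lies on every unbalanced cycle. By the previous remark, if $K$ is not a ring then $K-d$ has an unbalanced cycle for \emph{every} multiple link $d$. In a ring, a vertex on two multiple links has degree $2$.

\subsection{Preliminary Examples}

By Theorem~\ref{main}, a triangle is good exactly when its multiplicities are $(1,1,q)$ for some $q$, $(1,2,2)$ or $(2,2,2)$. A cycle with one thick link and no other multiple link is good exactly when it is odd. For a core that is not a ring, join two vertices by three paths of length $5$ and double the middle link of each path. This is good, and a fourth such path makes it bad.

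\begin{lemma}\label{loops}
Let $G'$ be obtained from $G$ by replacing the nonempty set of loops at $v$ with three edges from $v$ to a new vertex $u$. Then $G$ is good if and only if $G'$ is good.
\end{lemma}
\begin{proof}
Suppose $G$ is good and valuations on $G'$ are given. Orient $G$ with the loops at $v$ worthless, so that $v$ is unenvied. Let $v$ cut the new link and let $u$ choose a part. The result is EFX.

Conversely, suppose $G'$ is good and valuations on $G$ are given. Call the new edges $g_1,g_2,g_3$. Let $u$ have value $1$ if it holds $g_1$ or $g_2$, and $0$ otherwise. Let $v$ value sets containing both $g_1$ and $g_2$ above everything else, and ignore the new edges otherwise. In an EFX orientation, $v$ cannot hold both $g_1$ and $g_2$, and $u$ cannot hold all three edges. So $v$ holds a new edge, gains nothing from the new link, and is not envied by $u$. Hence $v$ is unenvied, and its new edges can be replaced with the loops.
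\end{proof}

We call a thick link with the valuations just used a \emph{sink} at $v$. If $u$ values nothing else, a sink forces $v$ to be unenvied and gives it no value.

\subsection{Related Work}

The closest work is \cite{Zeng}. Our proof does not invoke its theorem, but borrows two of its ideas: splitting a vertex that meets all odd cycles to obtain a cyclic chain of blocks (Lemma~\ref{C1}), and the treatment of the degree-$2$ vertex (rule (R1) below). From \cite{ZM} we take the picking procedure for bipartite graphs, the use of alternating valuable and worthless edges, and the obstructions formed by two odd cycles.

For multigraphs, \cite{ADKMR} prove that EFX orientations always exist on trees of diameter at most $2$, and on trees of diameter at most $4$ with multiplicity at most $2$. They give counterexamples for the other ranges of these parameters. Their use of cut-and-choose on a link, and the pairs of parallel edges of unequal value in \cite{ADKMR,Hsu}, are precursors of our constructions. When the valuation is part of the input, deciding whether an EFX orientation exists is NP-hard on bipartite multigraphs \cite{ADKMR,Hsu} and on multigraphs with four vertices \cite{KNPSV}. If edges may go to non-endpoints, EFX allocations exist on triangle-free multigraphs \cite{AAMM}, and on all multigraphs for cancelable valuations \cite{AAMMS}.

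\section{Characterization of Strongly EFX Orientable Multigraphs}

We first build gadgets and use them to show that the conditions of Theorem~\ref{main} are necessary. We then construct EFX orientations for the three types, and finish with the algorithm.

\subsection{Gadgets}

In an EFX orientation, give a vertex the \emph{letter} $A$ if it is envied and $B$ otherwise. In our obstructions, a vertex values a bundle by the maximum, over its links, of the value of the part in that link. Unmentioned edges are worthless, and $g_1,g_2$ denote two edges of the multiple link under discussion.

A \emph{strand} with ends $x,y$ is either a single edge $xy$ or a \emph{bend}. A bend is a path $xmy$ in which $xm$ is multiple and $m$ is used for nothing else. The next lemma lets us treat a bend as one edge. Thus we can change the parity of a path or cycle by \emph{bending} at an end of a multiple link on it, provided that this end is an inner vertex with no other role.

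\begin{lemma}\label{strand}
A strand $xy$ can be made \emph{null}, so that in every EFX orientation it gives its ends no value and one end is $B$. It can also be made \emph{heavy} with any weight $w>0$, so that it gives each end $0$ or $w$, and:
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item if a $B$ end gets $w$ from it, then the other end gets at least $w$ elsewhere;
\item if neither end gets $w$ or more elsewhere, then some end gets $w$ from it.
\end{enumerate}
\end{lemma}
\begin{proof}
For a single edge, use the value $0$ or $w$ at both ends.

For a null bend, $m$ values every nonempty subset of $\{g_1,g_2\}$ at $1$, and $x$ values only the pair, above anything it can obtain elsewhere. Then $x$ cannot hold the pair. If $x$ holds one of the two edges, $m$ does not envy it, so $x$ is $B$. Otherwise $x$ envies $m$, so $y$ holds $my$ and is $B$.

For a heavy bend, $x$ values sets containing $g_1$ at $w$, and $y$ values $my$ at $w$. The vertex $m$ values $g_2$, $g_1$, $my$ and $\{g_1,g_2\}$ at $0,1,2,3$. If $y$ is $B$ and holds $my$, then $m$ holds the pair, so $x$ needs $w$ elsewhere. If $x$ is $B$ and holds $g_1$, then $m$ holds $my$ and $g_2$. So $m$ is unenvied and $y$ needs $w$ elsewhere. If neither end gets $w$, then $m$ holds $g_1$ and $my$, with the same conclusion.
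\end{proof}

A \emph{trap} is a multiple link whose ends both value $g_2$, $g_1$ and $\{g_1,g_2\}$ at $0,3,9$. Its weight is $3$. A \emph{thick trap} has a third edge, which is worthless. An \emph{item} is a trap or a heavy strand, and all weights will be at most $5$. An item $xy$ of weight $w$ is \emph{safe at $x$} if $y$ never gets $w$ or more elsewhere. In that case $x$ gets nothing from it when $x$ is $B$, and if the item is a trap then $x$ never holds the pair.

An arrangement of gadgets is \emph{sound} if, whenever two items meet at a vertex $x$, any one of the two whose weight is at least that of the other is safe at $x$.

\begin{lemma}\label{sound}
Every EFX orientation of a sound arrangement has these properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item In a trap, either both ends are $A$, or one end is $B$ and gets nothing from the trap while the other is \emph{stuck}, meaning that it is $A$ with value $3$. In a thick trap the second outcome occurs.
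\item A heavy strand of weight $w$ has an end that is $A$ and has value at least $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By soundness, an end of a trap $xy$ gets less than $9$ elsewhere, and less than $3$ if it is $B$. Suppose $x$ holds the pair. Then $y$ envies $x$, and needs $3$ elsewhere to avoid strong envy, so both are $A$. Neither could hold a third, worthless edge. Otherwise, say $x$ holds $g_1$ and $y$ holds $g_2$. Then $y$ is $B$, so it envies $x$, and $x$ is stuck.

(b) An end that gets at least $w$ elsewhere is $A$, by soundness and (a). If there is no such end, apply (H2) and (H1).
\end{proof}

To \emph{label} a path of strands from a vertex with a given letter, make the strands alternately null and heavy, starting with null if the letter is $A$ and with heavy if it is $B$. The letters must then alternate along the path. These heavy strands have weight $1$ unless we say otherwise.

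A \emph{frame} is an even cycle of strands, alternately null and heavy, with weight $4$ unless we say otherwise. Length two is allowed, and in particular two edges of one link, a \emph{digon}, can be a frame. At least half the vertices of a frame are $A$ and at least half are $B$. Hence its letters alternate, and its $A$ vertices have value at least $4$. We draw two consequences. No vertex of a frame is stuck, so a trap $uv$ with $u$ on a frame forces $v$ to be $A$. Also, the ends of a single edge of weight $1$ that both lie on frames have different letters, since one is $A$ and the holder of the edge cannot be.

Below, a vertex usually meets at most one item, or one frame strand and lighter items, and soundness can be read off from the weights. We point out the other situations.

\subsection{Forbidden Substructures}

\begin{lemma}\label{basic}
A connected multigraph containing any of the following is bad:
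\begin{enumerate}[label=\textup{(\alph*)}]
\item two unbalanced cycles with at most one common vertex;
\item an unbalanced cycle, a thick link $uv$, and a path from $v$ to the cycle, with $u$ on neither the path nor the cycle;
\item an even cycle of strands and a further link between nonconsecutive vertices of it, where the link is multiple or its ends are at even distance;
\item an even cycle of strands with two internally disjoint odd ears;
\item a thick link whose ends are joined by a path with an odd number, at least three, of strands.
\end{enumerate}
\end{lemma}
\begin{proof}
An unbalanced cycle through $y$ is odd after at most one bend away from $y$. Labelling it from $y$ rules out whichever letter of $y$ we assume. If two heavy strands meet at $y$, both are safe there. For (a) and (b), force $B$ with the first cycle or with a sink, label the connecting path, and rule out the resulting letter with the remaining cycle.

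In (c), make the cycle a frame. At even distance, give one edge of the link weight $1$. At odd distance, make the link a trap, so that both its ends are $A$. Either conclusion contradicts alternation.

In (d), make the cycle a frame. It has two possible letterings, and we label one ear to contradict each. An ear is heavy at an end exactly when the letter assumed there is $B$, so a common end meets only one heavy strand of the ears.

In (e), use a thick trap, and alternate along the path with weight $4$, starting and ending with a heavy strand. Each end of the trap is $B$ or stuck. But propagating from one end makes the other $A$ with value at least $4$.
\end{proof}

\begin{lemma}\label{arrow}
Let $uv$ be a multiple link, and let $C$ be a digon or an even cycle of at least four strands that contains $u$ and not $v$. Let $R$ be an odd cycle of strands with at most one vertex on $C$, or an odd ear of $C$, where an ear of a digon has no bends. Let $Q$ be a path from $v$ that meets $C\cup R$ only in its last vertex $y\ne u$, with $y\in R$ if $R$ is a cycle. Then the multigraph is bad.
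\end{lemma}
\begin{proof}
Make $C$ a frame and $uv$ a trap, so that $v$ is $A$, and label $Q$ from $v$. If $R$ is an ear and $y\in C$, this determines the letters on $C$, and we label $R$ to contradict them. Otherwise we label $R$ from $y$, all the way around if it is a cycle and in both directions if it is an ear. This also gives a contradiction.

It remains to ensure soundness. The strands at $v$ are null, so the trap is safe at $u$. Only $y$ can meet two heavy strands outside $C$. If one of them leads to a vertex off $C$, give it weight $2$; it is safe at $y$. Otherwise $R$ is an ear $c_1yc_2$, the letter of $y$ is $B$, and $Q$ is odd. If $C$ is a digon, say with $c_1=u$, then $uy$ is a chord of the even cycle formed by $uv$, $Q$ and $yc_2u$, and Lemma~\ref{basic}(c) applies. If not, some $c_i$ has a neighbour $z\notin\{u,c_{3-i}\}$ on $C$, since $C$ is not a triangle. Choose the frame with $c_iz$ heavy, and give $yc_i$ weight $5$. This strand is safe at both ends, and $z$ meets no item except $c_iz$.
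\end{proof}

For the rest of this subsection, assume that $G$ is good.

\begin{lemma}\label{type1}
If $G$ has no unbalanced cycle, then it is of type 1.
\end{lemma}
\begin{proof}
Every multiple link is a bridge. For a multiple link $uv$, call $(u,v)$ a \emph{source of kind $A$} if $u$ is tied, and a \emph{source of kind $B$} if the link is thick. A frame with a trap, or a sink, forces $v$ to have that letter using only the link and the side of $u$. A thick link cannot have two tied ends, since a thick trap between two frames has no stuck end.

Two sources $(u_1,v_1)$ and $(u_2,v_2)$ on different links \emph{face} each other if a path $P$ avoiding both links joins $v_1$ to $v_2$. Labelling $P$ shows that it must be even if the kinds agree and odd if they differ. Moreover, $P$ has no multiple link. If $P$ has at least two links, this is because a bend would change its parity. If $P$ is one multiple link, then $(v_2,v_1)$ and $(v_1,v_2)$ are sources of kind $A$, which face the given sources at distance zero. Both given sources then have kind $A$, although $P$ is odd.

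If there is no source, $G$ is a tame branch. Otherwise say that a source \emph{points at} the vertices on the side of its second vertex, and choose a source $(u,v)$ with the side of $u$ smallest. Every other source pointing at $v$ then faces $(u,v)$. If $(u,v)$ has both kinds, no source can face it. In that case $(v,u)$ has only kind $B$, and every other source pointing at $u$ faces it, so we use $(v,u)$ instead.

Let $R$ be the component of thin links containing $v$. All sources pointing at $v$ end in $R$, and their kinds agree with a bipartition of $R$. Their links together with $R$ form a core of type 1. No other source points at $v$, so the remaining branches are tame.
\end{proof}

Now let $K$ be a block containing an unbalanced cycle. The branch at a vertex of $K$ is its component after the links of $K$ are deleted. These branches are tame: Lemma~\ref{basic}(a) and (b) exclude unbalanced cycles and thick links, and Lemma~\ref{arrow} excludes a double link whose far end is tied. Until Lemma~\ref{type2}, assume that $K$ has no thick link.

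\begin{lemma}\label{twodoubles}
A vertex on two double links of $K$ has degree $2$ in $K$.
\end{lemma}
\begin{proof}
Otherwise there is a theta with paths $P,P',P''$ from $u$ to some $y$, where $P$ and $P'$ begin with double links $uv$ and $uv'$. If the three parities are not all equal, we may assume that $P'\cup P''$ is odd. Apply Lemma~\ref{arrow} with the digon $uv'$ and $Q=P-u$.

If the parities are equal, we may assume $y\ne v'$. Bend at $v'$, making $P'\cup P''$ odd. Make $uv$ a trap, label $P-u$ from $v$ with letter $A$, and label the odd cycle from $y$, all with weight $4$. Since $P$ and $P''$ have equal parity, $P''$ is null at $u$, so the bend is heavy. Raise its weight to $5$. It is then safe at both ends, and the arrangement is sound. If $u$ were stuck, $v'$ would hold all of $uv'$ and $u$ would strongly envy it. So $v$ is $A$, which the labelling contradicts.
\end{proof}

\begin{lemma}\label{evencycle}
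Let $d=uv$ be a double link of $K$, and let $C$ be an even cycle or digon of $G-d$ through $u$. Then no cycle of $K-d$ is odd or has a double link outside $C$.
\end{lemma}
\begin{proof}
Suppose $C'$ is such a cycle. Lemma~\ref{basic}(c) gives $v\notin C$.

If $C$ and $C'$ lie in one block of $G-d$, then $C$ is not a digon, by Lemma~\ref{twodoubles}. So it has an ear $R$ in that block which is odd or has a double link. Let $Q$ be a shortest path in $K-u$ from $v$ to $C\cup R$.

Otherwise put $R=C'$. If $C$ lies in the branch at $u$, put $z=u$. If not, let $z$ be the cut vertex of the end block of $K-d$ containing $C$. Let $Q$ be a shortest path in $K-z$ from $v$ to $R$. It avoids $C$.

Let $y$ be the last vertex of $Q$. Lemma~\ref{arrow} applies if $R$ is odd, or can be bent at a vertex outside $C\cup\{y\}$. By Lemma~\ref{basic}(c), the remaining case is that $R$ has a double link $cy$ with $c\in C$ and $y\notin C$. Lemma~\ref{twodoubles} then gives $c\ne u$ and $y\ne v$, and shows that $C$ is not a digon. Replace $cy$ in $R$ with $d$ and $Q$, bending at $v$ if needed to make the result odd. Now Lemma~\ref{arrow} applies to the link $cy$, with a path of length zero.
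\end{proof}

\begin{lemma}\label{C2}
$K$ satisfies \textup{(C2)}.
\end{lemma}
\begin{proof}
Let $u\to v$ and $d$ be as in (C2). By Lemmas~\ref{twodoubles} and~\ref{evencycle}, $u$ is loose and has no second double link. Being tied, it has degree at least $3$ in $K$. If its degree is at least $4$, take a theta starting at $u$ in $K-d$. If $K-d$ is not bipartite, choose an even cycle of the theta. If it is bipartite, choose a cycle of the theta that misses some double link lying on a cycle of $K-d$. Both choices contradict Lemma~\ref{evencycle}, so the degree is $3$.

Suppose an unbalanced cycle $C'$ avoids $u$. A cycle of $K-d$ through $u$ meets $C'$ at least twice, by Lemmas~\ref{basic}(a) and~\ref{evencycle}. So $C'$ has an ear through $u$ in $K-d$, with ends $p,q$, and this gives two cycles through $u$. Lemma~\ref{evencycle} rules out that exactly one is even. It also rules out that both are even, since one of them would miss a double link of $C'$. So both are odd, and $C'$ is even and has a double link $d'$.

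Take a shortest path in $K-u$ from $v$ to this theta. By Lemma~\ref{basic}(a), it ends at some $y\in C'-\{p,q\}$. We obtain a subdivision of $K_4$ with corners $u,p,q,y$. If an end of $d'$ is not a corner, bend there. The cycle of the theta through $u$ and $d'$ becomes even, and the rest of $C'$ is an odd ear of it. This contradicts Lemma~\ref{arrow}, or Lemma~\ref{basic}(c) if $v$ is on that cycle. If both ends of $d'$ are corners, deleting $d'$ leaves a nonbipartite theta with these ends inside two different paths. Its even cycle contains one of them, contradicting Lemma~\ref{evencycle} for $d'$.
\end{proof}

The next lemma uses only (C2), so it will also be available for sufficiency.

\begin{lemma}\label{forks}
Suppose $K$ satisfies \textup{(C2)} and is not a ring. Then its links carry at most two arrows. If there are two, $u_1\to v_1$ and $u_2\to v_2$, then $K$ is the union of three \emph{threads}: connected subgraphs that meet only in $u_1,u_2$ and have one link at each of them. If the arrows lie in different threads, deleting both their links leaves no unbalanced cycle.
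\end{lemma}
\begin{proof}
Every arrow starts at a fork $u$, and different arrows start at different forks. Since $K-u$ has no unbalanced cycle, all paths in it with given ends have the same parity and the same double links. Some cycle through the two thin links of $u$ is unbalanced, so every cycle through $u$ is unbalanced. Thus every cycle through one fork contains all other forks, which gives the three threads. A third fork would miss the cycles formed by two of the threads. Finally, every unbalanced cycle passes through two threads.
\end{proof}

\begin{lemma}\label{C3}
$K$ satisfies \textup{(C3)}.
\end{lemma}
\begin{proof}
Take a violation. Then $P$ is odd or has a double link, so it is odd after at most one bend.

First let $K$ be a ring. Choose a cycle or digon $C_i$ tying $u_i$ as in (C3). It is even and avoids $d_1,d_2$. Take $C_1=C_2$ if possible. Otherwise they lie in different blocks of $G-d_1-d_2$, and we join them there by a shortest path $P'$, with ends $c_i\in C_i$. If $c_1=c_2$, this vertex is neither $u_1$ nor $u_2$. Make each $C_i$ a frame, giving digons weight $5$. If $C_1\neq C_2$ and $C_i$ is a cycle, choose its heavy edges so that they do not include $u_ic_i$. Make $d_1$ and $d_2$ traps.

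\emph{Case 1: $d_1\ne d_2$.} These links separate $P$ from the frames. Both $v_i$ are $A$, which is contradicted by making $P$ odd and labelling it. The arrangement is sound unless $C_1,C_2$ are distinct digons with a common vertex $c$. In that event, replace $u_1\to v_1$ with $c\to u_1$, extend $P$ by $d_1$, and use $C_2$ as the only frame.

\emph{Case 2: $d_1=d_2$.} Lemma~\ref{basic}(c) gives $C_1\ne C_2$. All other double links of $K$ lie on $P$ and on $P'$. In particular, a digon $C_i$ lies in a branch and has $c_i=u_i$. Both $u_i$ are $A$, which determines the letters of $c_1,c_2$. Labelling $P'$ contradicts them, after a bend if $P$ is even. This is sound, because $P'$ is null at any end that is $u_1$ or $u_2$, and no heavy edge joins $u_i$ to $c_i$. The bend is unavailable only if $P'$ is a single double link. Then $P$ being even means that, say, $u_2$ and $c_2$ are at odd distance on $C_2$. Case 1 now applies to $u_1\to u_2$ and $c_1\to c_2$, with the frame $C_1$.

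Now suppose $K$ is not a ring, and use Lemma~\ref{forks}. If $d_1,d_2$ lie in one thread, the other two threads give a cycle through $u_1,u_2$ that is even in $K_F$. After bending if necessary, it is a frame. We conclude as in Case 1 if $d_1\ne d_2$. If $d_1=d_2$, we use Lemma~\ref{basic}(c); the forks are nonconsecutive on the frame because its links at them are thin.

If $d_1,d_2$ lie in different threads, $P$ visits $v_1,u_2,u_1,v_2$ in this order. Make $d_1,d_2$ traps, make $P$ odd, and alternate along it with weight $4$ and null strands at both ends. Then $v_1,v_2$ are not both $A$, so we may assume $u_1$ is stuck. Moving away from $u_1$ in either direction, a vertex reached by a null strand is $B$, and a vertex reached by a heavy strand is $A$ with value at least $4$. So $v_2$ is $B$ and $u_2$ is not stuck, contradicting Lemma~\ref{sound}(a).
\end{proof}

\begin{lemma}\label{C1}
$K$ satisfies \textup{(C1)}.
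\end{lemma}
\begin{proof}
If $K$ is a ring and $F\ne\emptyset$, any new vertex of $K_F$ is a hinge on all odd cycles. So assume that $F=\emptyset$ or that $K$ is not a ring. A path of $K_F$ between vertices of degree at least $3$ corresponds to a path of strands of the same parity in $K$: if necessary, bend once at an untied end of a link of $F$. Such an end has degree $2$.

\emph{Claim.} Let $H$ be a $2$-connected nonbipartite union of links of $K_F$, with a vertex $p$ on all its odd cycles. Then some hinge of $H$ meets all its odd cycles.

Suppose not. As in \cite{Zeng}, split $p$ into two vertices, one for its neighbours on each side of $H-p$. The result is bipartite, and its blocks form a chain between the two copies. There are at least two blocks, by Lemma~\ref{basic}(a). Identifying the copies gives a cyclic sequence of blocks, meeting at \emph{junctions}, and the odd cycles are those that go around it. From each $2$-connected block keep only a cycle through its two junctions. Call these cycles and the remaining blocks, which are single links, \emph{beads}. No link bead comes from $F$, since that would give a hinge.

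Between two successive thin beads with no cycle bead between them, the number of double beads is odd, since otherwise the junctions there form a hinge. So there is a cycle bead: if not, $H$ would be an even cycle or would itself be a hinge. We can therefore call the link beads between successive cycle beads alternately \emph{high} and \emph{low}, with all thin ones low. Make each high bead a digon frame of weight $5$, and use one edge of weight $1$ from each low bead. Make each cycle bead a frame. If it has at least four strands, use weight $4$ and let no heavy strand join its junctions. If it has two strands, call it \emph{short} and use weight $5$.

No two beads of weight $5$ are adjacent. Indeed, a short bead contains a bend $amb$ with $am\in F$. The junction $a$ is tied, so it is a fork and its other bead is thin. The other bead at $b$ is not short, by Lemma~\ref{basic}(a). Suppose it is a double link $bv$. Then $b$ is a fork too, so the second strand of the short bead is a thin link $ab$. Follow $m,b,a$ and continue around the beads to $v$. In $K_F$ this path has the length of an odd cycle. The arrows $a\to m$ and $b\to v$ lie in different threads, so (C3) is violated.

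Hence the arrangement is sound. Both ends of each low bead lie on frames, so letters alternate around an odd cycle. This proves the claim.

We now show, along an ear decomposition of $K_F$, that each graph $H$ in it is bipartite or has a vertex on all its odd cycles. By the claim, this proves (C1). The statement is clear for the initial cycle. By induction and the claim, the graph before $H$ has a link $z$ whose deletion makes it bipartite. Let $z'$ be a link of the new ear, and properly $2$-colour $H-z-z'$. We are done unless both $z$ and $z'$ join equal colours.

In that case take a cycle $C$ through $z,z'$. It is even, and $C-z-z'$ consists of two paths $Q_1,Q_2$. Every ear of $C$ from $Q_1$ to $Q_2$ is odd, so no two are internally disjoint, by Lemma~\ref{basic}(d). Contract $Q_1$ and $Q_2$ and apply Menger's theorem. We find that deleting at most one vertex or link separates $Q_1$ from $Q_2$ in $H-z-z'$. Exchanging the colours on the side of $Q_1$ shows that the same deletion makes $H$ bipartite.
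\end{proof}

\begin{lemma}\label{type2}
If $K$ has a thick link $d=uv$, then $G$ is of type 2.
\end{lemma}
\begin{proof}
By Lemma~\ref{basic}(e), $d$ lies on no even cycle. So $K-d$ has no odd cycle, since an ear of it through $d$ would lie on cycles of both parities. Thus $G-d$ is bipartite, with $u,v$ on one side.

Suppose $u$ is tied, and take a frame $C$ through $u$ in $G-d$. By Lemma~\ref{basic}(c), $v\notin C$. A thick trap on $d$ makes $u$ a $B$ and $v$ an $A$. But labelling a shortest path in $G-d$ from $v$ to $C$ gives them equal letters. So both ends are untied. Another multiple link of $K$ would lie on an odd cycle with $d$, sharing no vertex with $d$, and a bend would contradict Lemma~\ref{basic}(e). Finally, reduce $d$ to two edges and apply Lemma~\ref{C1} with $F=\emptyset$ to obtain the hinge.
\end{proof}

This completes the proof of necessity.

\subsection{Constructing the Orientations}

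Fix arbitrary monotone valuations. For a branch with root $r$ and a number $\theta$, consider three kinds of orientation of the branch.
\begin{enumerate}[label=(O\arabic*)]
\item It is EFX and nobody envies $r$.
\item It is EFX and $r$ has value at least $\theta$.
\item It gives $r$ nothing, and is EFX provided that $r$ obtains value $\theta$ elsewhere.
\end{enumerate}
Call $\theta$ an \emph{offer} if all three exist, and a \emph{free offer} if moreover one orientation satisfies both (O1) and (O2). The root \emph{accepts} by using (O2) and taking nothing else. It may \emph{decline}, using (O3), once it has value $\theta$. Under (O1) it can receive further goods without causing envy inside the branch.

\begin{lemma}\label{extend}
Join a new root $r$ by a link $\ell$ to the root $c$ of a branch with offer $\eta$. If $\ell$ is thin, the new branch has a free offer. If $\ell$ is double, it admits \textup{(O2)} and \textup{(O3)} for a common $\theta$. If $\eta$ is free, it admits \textup{(O1)} for any $\ell$.
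\end{lemma}
\begin{proof}
If $f_c(\ell)\le\eta$, then $f_r(\ell)$ is a free offer: either $r$ takes $\ell$ and $c$ accepts, or $c$ takes $\ell$ and uses (O1). Otherwise $c$ can take $\ell$ and decline. For thin $\ell$, this makes $0$ a free offer. For double $\ell$, it gives (O3) with $\theta$ the value of the edge that $r$ prefers. For (O2), $r$ takes that edge, and $c$ takes the other and uses (O1).

For the last statement, $r$ cuts $\ell$. If the part that $c$ prefers is worth at least $\eta$ to it, $c$ takes that part and declines. Otherwise $c$ uses its free offer, $r$ takes the part it prefers, and $c$ takes the other.
\end{proof}

\begin{lemma}\label{offers}
Tame branches have offers, loose branches have free offers, and multigraphs of type 1 are good.
\end{lemma}
\begin{proof}
Consider a simple bipartite graph with sides $A,B$. Attach branches admitting (O2) and (O3) at vertices of $A$, and branches admitting (O1) at vertices of $B$. Each vertex of $A$ takes the best among its single edges and the values $\theta$ of its branches, and declines the other branches. All remaining edges go to $B$. As in \cite{ZM}, nobody envies a vertex of $B$, and the orientation is EFX.

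We prove the first two statements by induction. In a tame branch, take the component of thin links containing the root. The double links leaving it lead to loose branches, so they have offers by Lemma~\ref{extend}. The procedure above gives (O1) when the root is in $B$. When the root is in $A$, it gives (O2), and it gives (O3) if the root takes nothing. In a loose branch, each link at the root has a free offer by Lemma~\ref{extend}, and the largest is a free offer for the whole branch. A single vertex has the free offer $0$. Type 1 follows from Lemma~\ref{extend} and the same procedure.
\end{proof}

Now let the core $K$ be $2$-connected. From here on, links are links of $K$. For each vertex $v$, fix an offer $\theta_v$, free if $v$ is loose. Fix also a \emph{favourite}, a most valuable option among this offer and the single edges of $K$ at $v$. A vertex is \emph{content} if its value is at least that of its favourite. On a link $\ell$ at $v$, the vertex $v$ is
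\begin{itemize}
\item \emph{keen} if $\ell$ contains its favourite;
\item \emph{torn} if it is not keen but strictly prefers the whole of $\ell$ to its favourite;
\item \emph{cool} otherwise.
\end{itemize}
It \emph{wants} $\ell$ if it is keen or torn.

Every vertex will be \emph{open} or \emph{closed}. An open vertex is unenvied and uses (O1), obtaining $\theta_v$ if it is loose. A closed vertex either accepts its offer, or holds part of one link worth at least $\theta_v$ and declines. We must check that nobody envies an open vertex or strongly envies a closed one. The latter is automatic if the closed vertex holds one edge, or holds a double link whose other end is content.

Letters now serve as instructions. Each end of each link gets a letter, and normally a vertex uses the same letter on all its links. A $B$ vertex is open. An $A$ vertex is closed and content: it takes its favourite, unless a rule gives it a double link that it wants. By default a link has an $A$ end that is not torn and a $B$ end, and the $B$ end receives whatever the $A$ end does not take. The $A$ end then does not envy it. We have four further rules. In the last three, $d=uv$ is a double link.

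\begin{enumerate}[label=(R\arabic*)]
\item A vertex $m$ with only thin links may use $B$ on a most valuable link $\ell$ and $A$ on the others. If $m$ receives $\ell$, it is open and gives the other links away. If not, it is closed and takes the best among its offer and the other links.
\item If $u$ is torn on $d$, then $(u,v)=(A,A)$ is allowed. Here $v$ takes $d$ if it wants it, and otherwise $u$ does.
\item If $u$ is torn on $d$ and untied, then $(u,v)=(B,A)$ is allowed even if $v$ is torn. If $u$ is content through its free offer or its other link, $v$ takes $d$. Otherwise that link is the favourite of $u$ and was taken by its other end. Then $u$ takes $d$ and is closed, and $v$ takes its favourite.
\item Let $u$ be loose with all other links thin, and let $e_u$ be the value of the edge of $d$ that it prefers. Then $v$ may be $B$, provided that the other links on which $u$ uses $A$ are worth at most $e_u$, and that either $\theta_u\ge e_u$ or those on which it uses $B$ are worth at least $e_u$. If $u$ obtains at least $e_u$ from its offer or a received link, it is open, $v$ takes the edge of $d$ it prefers, and $u$ takes the other. Otherwise $u$ has received nothing. It takes the edge it prefers and is closed, and $v$ takes the other.
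\end{enumerate}

In (R1) and (R3), an $A$ end may take a thin link in response to another $A$ end taking one. This dependence is monotone. We obtain a consistent outcome by starting with no responses and adding them as they are triggered.

\begin{lemma}
Multigraphs of type 2 are good.
\end{lemma}
\begin{proof}
The hinge is a single vertex. By (R1) at the hinge, there is a lettering in which every link has different letters at its ends. Let the thick link be $d=uv$, with $u$ its $A$ end, and let $uw$ be the other link of $u$. Let $v$ cut $d$, and let $Y$ be the part that $u$ prefers. If $f_u(Y)\ge\max(\theta_u,f_u(uw))$, use this lettering, with $u$ taking $Y$ and $v$ the rest of $d$.

Otherwise properly colour $K-d$ with both $u,v$ in $B$. If $u$ obtains at least $f_u(Y)$ from its free offer or from $uw$, then $v$ takes the part it prefers and $u$ takes the other. If not, $w$ has taken $uw$ and $f_u(Y)>\theta_u$. Then $u$ takes $Y$ and is closed, and $v$ takes the rest.
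\end{proof}

It remains to treat type 3. A \emph{knot} is a vertex on two double links that wants both of them, or is loose with its offer as favourite. By (C2), two double links can meet only in a ring, so a knot has degree $2$. A vertex that is not a knot wants at most one double link, so the rules do not conflict at it. We say that an $A$ vertex has \emph{first refusal} on a link if it takes the whole link when it wants it, and leaves it to the other end otherwise.

\begin{lemma}\label{knot}
Let $b$ be a knot whose neighbours $a,c$ are not knots. If $b$ is keen on $ab$, or is loose with its offer as favourite, then $(a,c)=(A,A)$ and $(B,A)$ are both allowed. If $b$ is torn on both links, then $(A,A)$ is allowed.
\end{lemma}
\begin{proof}
For the first statement, suppose first that $b$ is loose with its offer as favourite, or that $c$ is cool on $bc$. Give $c$ first refusal on $bc$. Then $b$ is open and content. If $a$ is $A$, it has first refusal on $ab$. If $a$ is $B$, it takes the edge of $ab$ it prefers and $b$ takes the other.

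Otherwise $b$ is keen on $ab$ and $c$ wants $bc$. If $a$ is $B$, then $b$ takes its favourite, $a$ takes the other edge, and $c$ takes $bc$. Now let $a$ be $A$. If $a$ is not keen on $ab$, then $b$ takes $ab$ and $c$ takes $bc$. If $a$ and $c$ are both keen, they take their favourites and $b$ is open with the rest. If $a$ is keen and $c$ is torn, then $a$ takes $ab$ and $b$ takes $bc$.

For the second statement, give $a$ and $c$ first refusal. If $b$ receives a link, it is open and content. Otherwise it accepts its offer, which is its favourite.
\end{proof}

\begin{lemma}\label{three}
In a core of type 3, suppose $ab,bc,ce$ are distinct double links, where possibly $a=e$. Then there is no other double link, and $b,c$ are loose. If $b,c$ are both knots, an EFX orientation exists.
\end{lemma}
\begin{proof}
The core is a ring. Applying (C3) to $b\to a$ and $c\to e$ shows that $K-b-c$ is simple and bipartite, with $a,e$ on one side. If $b$ were not loose, $b\to a$ and $b\to c$ would violate (C3). The same holds for $c$.

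Suppose $a=e$. If all three vertices want both their links, give out the links cyclically. Otherwise we may assume that $a$ wants at most one link, since if it wants both then all three vertices are knots and we can rename them. Suppose instead that $a\ne e$. Then $K$ is not bipartite, and (C1) gives a one-vertex hinge. By (R1), $K-b-c$ allows $(a,e)=(A,A)$ and one of $(A,B),(B,A)$. So it suffices that the three links allow $(A,A)$, or that $a\neq e$ and they allow both unequal pairs.

Call $b$ \emph{supplied} if its offer is its favourite or $a$ is cool on $ab$. First refusal by $a$ then leaves $b$ open and content. Define this likewise for $c$ and $e$. If both are supplied, they take one edge of $bc$ each. If only $b$ is supplied, $c$ takes $bc$ and $e$ takes $ce$, and symmetrically if only $c$ is. These cases give $(A,A)$, and they cover $a=e$.

If neither is supplied, each of the three links is wanted by both ends. If $a$ is torn, then $b,c,e$ take $ab,bc,ce$ respectively, and symmetrically if $e$ is torn. So let $a,e$ be keen. If $b$ is keen on $bc$, then $a$ takes $ab$, $b$ and $e$ take their favourites, and $c$ is open with the rest. The case that $c$ is keen on $bc$ is symmetric. All these give $(A,A)$. Finally, let $b$ be keen on $ab$ and $c$ on $ce$. For $(B,A)$, $b$ takes its favourite, $c$ takes $bc$, and $e$ takes $ce$. The pair $(A,B)$ is symmetric.
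\end{proof}

\begin{lemma}\label{chord}
If a core of type 3 is not a ring and has a double link $d=uv$ with both ends tied, an EFX orientation exists.
\end{lemma}
\begin{proof}
By Lemma~\ref{forks}, $d$ is one of three threads between $u$ and $v$, and no other double link has a tied end. Suppose $(K-d)_F$ is bipartite for some $F\not\ni d$. By (C3), the odd cycles of $K_F$ are exactly those through $d$. No hinge meets all of these, contrary to (C1). So no such $F$ exists. Hence $d$ is the only double link, one of the other threads is odd, and the last is even. The hinge given by (C1) lies in the even thread.

The odd thread allows both unequal pairs of letters at $(u,v)$. By (R1), the even thread allows the equal pairs and one unequal pair, say $(A,B)$. If $u$ is not torn on $d$, use $(A,B)$ throughout. So let $u$ be torn, and let $uw,vw'$ be the end links of the odd thread. If $w$ is keen on $uw$, or $w'$ on $vw'$, then (R1) at that vertex lets the odd thread have $(A,A)$, and we use (R2). Otherwise $u$ or $v$ receives its end link whenever it uses $B$ on it. Define $e_u,e_v$ as in (R4).
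\begin{itemize}
\item If $f_v(vw')\ge e_v$, use $(A,B)$ on both threads and let $u$ take $d$. Holding $vw'$, the vertex $v$ does not strongly envy $u$.
\item If $f_u(uw)<e_u$, use $(A,B)$ on the odd thread and $(B,B)$ on the even one. The favourite of $u$ is its offer or its link in the even thread, so (R4) applies.
\item Otherwise use $(B,A)$ on the odd thread and $(B,B)$ on the even one. Both $u$ and $v$ are open. The vertex $v$ takes the edge of $d$ it prefers, which is worth more than $vw'$. The vertex $u$ takes the other edge, and does not envy $v$ because it holds $uw$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}
Multigraphs of type 3 are good.
\end{lemma}
\begin{proof}
By the last two lemmas, we may assume that no two knots are adjacent, and that Lemma~\ref{chord} does not apply. Let $F$ consist of the double links, not at a knot, that have a torn untied end. By (R2)--(R4), each allows both equal pairs of letters and one unequal pair.

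We declare some arrows \emph{active}. On a double link outside $F$ and not at a knot, activate the arrow from each torn end. At a knot $b$ covered by the first statement of Lemma~\ref{knot}, after naming its neighbours suitably, activate $b\to c$. Any other knot is torn on both links and is not loose, and we activate both arrows from it. Obtain $L$ from $K$ by deleting the knots and the links with active arrows. By (R2) and Lemma~\ref{knot}, it suffices to letter $L$ so that every active head is $A$. Every proper colouring of $L_F$ is an allowed lettering of $L$.

\emph{Case 1: $L_F$ is bipartite.} Consider two active arrows on links $d_1,d_2$ whose heads are joined by a path in $L$. Each starts at a vertex tied by a cycle, by a link of its branch, or by a link at a knot that carries no active arrow. So (C3) applies. Also $(K-d_1-d_2)_F$ is bipartite: this always holds in a ring, and otherwise it equals $L_F$ by Lemma~\ref{forks}. Hence the active heads in each component of $L_F$ lie on one side, and we give that side the letter $A$.

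For the other cases, call a vertex or link a \emph{slack point} if it allows one pair of letters beyond the two arising in proper colourings of $K_F$. Links of $F$ are slack points. A one-vertex hinge of $K_F$ yields a slack point on the same cycles, namely a link of $F$ at it or the vertex itself by (R1).

\emph{Case 2: $L_F$ is not bipartite and no arrow is active.} Then $L=K$. It suffices to find a slack point whose constraint lies on every odd cycle of $K_F$. Indeed, without that constraint there are two proper colourings. They present the two missing pairs of letters, and one of these is allowed. By (C1), we are done unless the hinge has at least three vertices. Then $K$ is a ring, so we may also assume $F=\emptyset$. No vertex is now torn, and there is one more kind of slack point:
\begin{quote}
$(*)$ Let $m$ have exactly two links $mx,my$, with $f_m(mx)\ge f_m(my)$ and $x$ cool on $mx$. Then $m$ may use $B$ on $mx$ and $A$ on $my$. It is open, receives all of $mx$, and gives away all of $my$.
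\end{quote}
By Lemma~\ref{three}, the hinge is a triangle of double links or a path $abc$ of two double links. In the triangle, every vertex is loose and is not a knot, so it is keen on one link and cool on the other. By parity some link has exactly one keen end, and $(*)$ applies there.

For the path, we may assume that $b$ is cool on $bc$. Let $cw$ be the thin link at $c$. Then $(*)$ applies at $c$ unless $f_c(cw)>f_c(bc)$ and $w$ is keen on $cw$, so assume both. If $w=a$, then $a$ and $c$ are cool on their links to $b$, and $(*)$ applies at $b$. If all links at $w$ are thin, use (R1) at $w$ with $\ell=cw$. Otherwise $w$ has a double link $wz$, on which it is cool. The end $z$ is untied, since otherwise $b\to c$ and $z\to w$ violate (C3). If $z$ values $wz$ at least as much as its other link, $(*)$ applies at $z$. If not, (R4) allows $(B,B)$ on $wz$.

\emph{Case 3: $L_F$ is not bipartite and an arrow $u\to v$ on a link $d$ is active.} Then $K$ is not a ring, $u$ is a fork with thin links $ux_1,ux_2$, and $v$ is untied. By Lemma~\ref{forks}, a second active arrow $u'\to v'$ must lie in the same thread as $d$. Note that $u$ can accommodate either letter of $v$. If $v$ is $A$, then $u$ may be $A$ or $B$. If $v$ is $B$, then (R4) applies, with $u$ using $B$ on exactly the thin links worth at least $e_u$. The same holds for $u'$.

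The graph $(K-u)_F$ is bipartite, with $x_1,x_2$ on different sides. So the odd cycles are exactly those through $ux_1$ in one of $K_F,K_{F\cup\{d\}}$, and exactly those through $ux_2$ in the other. Apply (C1) to both. The hinges are single vertices, and they are not on $d$ because some odd cycle avoids $v$. We obtain slack points $s_1,s_2$, where $s_i$ lies on the same cycles as $ux_i$.

Colour properly away from $s_1,s_2$. The colouring between $u$ and $s_i$ is determined by the letter $\alpha$ of $u$ on $ux_i$. The colouring beyond $s_i$ is determined by a letter $\beta$. This is the letter of $v$ if one arrow is active, and the letter of $u'$ in the thread of $s_i$ if two are. Each $s_i$ forbids just one pair $(\alpha_i,\beta_i)$, and it is not a pair arising from a proper colouring. Cycles through $ux_1,ux_2$ are odd, so the two forbidden pairs agree in exactly one coordinate.

If $\alpha_1=\alpha_2$, give $u$ the other letter and make $v$ an $A$. If $u'$ exists, colour the path from $v$ to $v'$, with the rest of its component, and let $u'$ accommodate $v'$. If $\beta_1=\beta_2$, give $\beta$ the other letter. If $u'$ exists, make $v'$ an $A$ and colour its component. Then let $u$ accommodate $v$. In both cases neither forbidden pair occurs.
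\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{corollary}\label{alg}
Whether a multigraph, with loops allowed, is strongly EFX orientable can be decided in polynomial time. The answer is unchanged if every thick link is reduced to three edges.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{loops} and treat each component separately. The second statement is then immediate from the theorem. If there is no unbalanced cycle, Lemma~\ref{type1} shows that we need only test type 1. Try each component of thin links, with both namings of its sides. Otherwise the core must be a block containing an unbalanced cycle. Tameness, type 2 and (C2) can be tested directly with block decompositions and bipartiteness tests.

View $F$ as a vector over $\mathbb{Z}_2$. The parity of a given path or cycle in $K_F$ is an affine function of $F$, so bipartiteness is a linear system, with one equation for each member of a cycle basis. For (C3), solve one such system for each pair of arrows, adding the equation that $P_F$ is odd. One path $P$ per pair suffices. In a ring all candidate paths have the same double links, and otherwise both arrows start at forks, which are tied by cycles.

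For (C1), fix a cycle basis of $K$. Let $\pi(F)$ list the parities of its cycles in $K_F$, and let $\chi(\ell)$ indicate which of them use the link $\ell$. Then $K_F$ is bipartite exactly when $\pi(F)=0$. Otherwise $\ell$, or the path replacing it, lies on all odd cycles exactly when $\pi(F)=\chi(\ell)$. If $K$ has $k$ links, (C1) therefore requires the image of the affine map $\pi$ on the permitted sets $F$ to have at most $k+1$ points. Check this by Gaussian elimination, and list the points.

For each nonzero point $p$, put $S_p=\{\ell:\chi(\ell)=p\}$. A set $F$ with $\pi(F)=p$ satisfies (C1) exactly when it meets $S_p$, or some hinge of $K$ has its incident links in $S_p$. If there is no such hinge, one more linear system decides whether some permitted $F$ disjoint from $S_p$ has $\pi(F)=p$.
\end{proof}

\end{document}
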